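\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Th}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Coro}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Ga}{\Gamma}
\newcommand{\ka}{\kappa}
\newcommand{\te}{\theta}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}

\title{Integral Geometry of Liouville Billiard Tables\\ in Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that the Radon transform of a Liouville billiard table of classical type, of any dimension $n\ge3$, is one-to-one on symmetric continuous functions on the boundary. A single chart of action-angle coordinates suffices, and a support theorem holds. We also prove that, for every smooth table, the frequency map of such a chart is non-degenerate on a dense set of nearly glancing tori. This yields injectivity of the transform over periodic orbits and spectral rigidity of the Robin problem. Popov and Topalov obtained these two consequences for analytic tables of dimension $3$ with a non-closed geodesic on the boundary. All three restrictions are removed here.
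\end{abstract}

\section{Introduction}

The subject of this paper is the recovery of a function on the boundary of an integrable billiard table from its averages over invariant sets. Throughout, $(X,g)$ is a smooth compact connected Riemannian manifold of dimension $n\ge3$ with boundary $\Ga$. We write $B$ for the billiard ball map on the open coball bundle $B^*\Ga$, and $\vartheta(\xi)\in(0,\pi/2]$ for the angle between $\Ga$ and the ray issuing from $\xi$. Functions on $\Ga$ are also regarded as functions on $B^*\Ga$. We fix $s\in\R$ and the weight
\[
\mu=(\sin\vartheta)^s .
\]
The values $s=0$ and $s=-1$ are those of \cite{PT3}, and $s=1$ arises when the boundary is deformed.

Liouville billiard tables (L.B.T.s) of classical type were introduced by Popov and Topalov \cite{PT1,PT2,PT3}; see Definition \ref{def:LBT}. They are smooth but need not be analytic. The basic example is a solid ellipsoid in $\R^n$ with distinct semi-axes. Each table has a symmetry group $G\cong(\Z/2\Z)^n$, which for the ellipsoid is generated by the reflections in the coordinate hyperplanes. We denote by $K^\#$ the average of $K\in C(\Ga)$ over $G$. Three problems are raised in \cite{PT3}, and we keep their names.

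\medskip
\noindent{\bf Problem A.} Is a symmetric function $K$ determined by the mean values of $K\mu$ over the periodic orbits of $B$?

\begin{Th}\label{Th:A}
Let $(X,g)$ be an L.B.T. of classical type of dimension $n\ge3$, let $K\in C(\Ga)$, and let $\delta>0$. If $K\mu$ has mean value zero on every periodic orbit of $B$ contained in $\{\vartheta<\delta\}$, then $K^\#\equiv0$.
\end{Th}

In \cite[Theorem 1]{PT3} the table is three-dimensional and analytic, and $\Ga$ is assumed to carry a non-closed geodesic.

Averaging $K\mu$ over regular level sets of the integrals of $B$ gives the Radon transform $\cR_{K,\mu}$ (Sect.~\ref{sec:setup}).

\medskip
\noindent{\bf Problem B.} Is a symmetric function $K$ determined by $\cR_{K,\mu}$?

\medskip
In Sect.~\ref{sec:tori} we single out $n$ charts $\cU_1,\dots,\cU_n\subset B^*\Ga$ of action-angle coordinates. Each level set in them is a pair of tori, and the two tori give the same average if $K$ is symmetric. The first $n-1$ charts contain tori on which $\vartheta$ is arbitrarily small. For $n=3$ our charts are the cases (A), (B) and (D) of \cite{PT3}. The following is our main theorem.

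\begin{Th}\label{Th:B}
Let $(X,g)$ be an L.B.T. of classical type of dimension $n\ge3$, let $K\in C(\Ga)$, and fix one index $k\in\{1,\dots,n\}$. Then $\cR_{K,\mu}$ vanishes on all level sets in $\cU_k$ if and only if $K^\#\equiv0$. If $k<n$, then for any $\delta>0$ the level sets contained in $\cU_k\cap\{\vartheta<\delta\}$ suffice.
\end{Th}

Injectivity was established for the ellipse by Guillemin and Melrose \cite{GM}, for L.B.T.s of dimension two in \cite{PT1,PT4}, and in dimension three in \cite[Theorem 2]{PT3}. We know of no earlier result for $n\ge4$. The proof in \cite{PT3} is based on Legendre polynomials and needs the charts $\cU_1$ and $\cU_2$ together, so Theorem \ref{Th:B} is stronger for $n=3$ as well. It follows from a support theorem (Theorem \ref{Th:support}). In dimension three there is just one more chart, case (C), and there the transform has an infinite-dimensional kernel (Proposition \ref{Prop:C}).

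Our proof starts from the fact, noted and used in \cite{PT3}, that the transform is analytic in one of the parameters of the torus. The new step is to continue this parameter onto the range of the only boundary coordinate that has no turning point. The resulting boundary value is a multiple Abel equation, which is reduced to a Volterra equation in the classical way (cf.\ \cite{GV}).

We turn to spectral applications. Let $n_g$ be the inward unit normal. For a family of real functions $K_t$ on $\Ga$, $0\le t\le1$, let $\Delta_t$ be the positive Laplacian with the boundary condition $\p u/\p n_g=K_tu$. Following \cite{PT4}, the family is \emph{weakly isospectral with exponent} $d>1/2$ if all eigenvalues of all $\Delta_t$ above some fixed threshold lie in a union of intervals $[r_j,r_j']$ such that
\[
r_j\to+\infty,\qquad r_j'-r_j\to0,\qquad r_{j+1}-r_j'\ge c\,(r_j')^{-d}\quad\text{for some }c>0 .
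\]
An isospectral family has this property for every $d>n/2$ \cite[Sect.~2.1]{PT4}.

\begin{Th}\label{Th:Robin}
Let $(X,g)$ be an L.B.T. of classical type of dimension $n\ge3$.
\begin{itemize}
\item[(i)] Let $t\mapsto K_t\in C^\ell(\Ga,\R)$ be continuous and weakly isospectral with exponent $d$, where $\ell>([2d]+1)(n+1)+2n+(n-1)/2$. Then $K_t^\#\equiv K_0^\#$ for all $t$.
\item[(ii)] Let $t\mapsto K_t\in C^\infty(\Ga,\R)$ be continuous and isospectral, multiplicities included. If $K_0$ is $G$-invariant, then $K_t\equiv K_0$ for all $t$.
\end{itemize}
\end{Th}

Part (i) frees \cite[Theorem 3]{PT3} from the same three restrictions as Theorem \ref{Th:A}. In (ii) no symmetry is required of $K_t$ for $t>0$. For this we use a heat invariant to show that a symmetric function minimizes the $L^2$ norm along the family, a device familiar from Sturm--Liouville theory \cite{PoT}.

\begin{Th}\label{Th:domain}
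Let an L.B.T. of classical type of dimension $n\ge3$ lie in the interior of an $n$-dimensional Riemannian manifold $(\widetilde X,g)$. Let $\psi_t:X\to\widetilde X$, $0\le t\le1$, be a $C^1$ family of smooth embeddings with $\psi_0={\rm id}$. If the Dirichlet spectrum of $\psi_t(X)$, or its Neumann spectrum, does not depend on $t$, then the normal velocity $K=g(\dot\psi_0,n_g)|_\Ga$ satisfies $K^\#\equiv0$.
\end{Th}

Thus every ellipsoid in $\R^n$ with distinct semi-axes is infinitesimally spectrally rigid among domains with its symmetries. This was proved for the ellipse by Hezari and Zelditch \cite{HZ}. Popov and Topalov \cite{PT5} treated L.B.T.s of dimension two and non-degenerate ones of dimension three. Theorem \ref{Th:domain} uses the isospectral invariants of the preprint \cite{PT5}; our other results are independent of that preprint.

Theorems \ref{Th:A}, \ref{Th:Robin} and \ref{Th:domain} require a large supply of tori with rational or Diophantine frequencies. This leads to the third problem.

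\medskip
\noindent{\bf Problem C.} Is the frequency map non-degenerate on a dense set?

\medskip
Theorem \ref{Th:freq} gives a positive answer near the glancing set in $\cU_1,\dots,\cU_{n-1}$ for every smooth table, and throughout these charts for every analytic table. We make no claim about the other charts. For Euclidean ellipsoids the frequency map was studied in \cite{CR}, and Dragovi\'c and Radnovi\'c \cite{DR} proved that it is injective in every dimension; see \cite{Kn} for the geodesic flow on the ellipsoid. For analytic L.B.T.s of dimension three, \cite{PT3} computes the limit of the Jacobian at the glancing set. That limit vanishes when all geodesics of $\Ga$ are closed. We also use the glancing limit, but only to see that the frequency map is not constant. The rest comes from the Euler--Poisson--Darboux equations for the actions. Such equations are classical for Abelian integrals and are a standard tool of Whitham theory \cite{Ti}. They diagonalize the Hessian of the action, and we show that if one diagonal entry vanishes on an open set, then all of them do.

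Sect.~\ref{sec:setup} fixes the terminology, and Sect.~\ref{sec:LBT} describes the tables and their invariant tori. Theorem \ref{Th:B} is proved in Sect.~\ref{sec:rigidity}, and the frequency map is studied in Sect.~\ref{sec:freq}. The other three theorems are deduced in Sect.~\ref{sec:proofs}. The Appendix contains the formula for the frequencies.

\section{Invariant tori and the Radon transform}\label{sec:setup}

For $\xi\in B^*\Ga$ let $\xi^\pm$ be the unit covectors on $X$ that restrict to $\xi$ and satisfy $\langle\xi^\pm,n_g\rangle=\pm\sin\vartheta(\xi)$. If the geodesic starting at $\xi^+$ first returns to $\Ga$ transversally, with covector $\tilde\xi^-$, then $B\xi=\tilde\xi$. The map $B$ is symplectic.

Let $h_0,\dots,h_{n-2}$ be commuting integrals of $B$ on an open invariant set, and let $L$ be a compact regular level set. Dividing the symplectic volume by $|dh_0\wedge\dots\wedge dh_{n-2}|$ gives the \emph{Leray measure} $\lambda$ on $L$, which is invariant under $B$. The \emph{Radon transform} of $K\in C(\Ga)$ is
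\[
\cR_{K,\mu}(L)=\frac1{\lambda(L)}\int_LK\mu\,d\lambda .
\]

An invariant torus has \emph{frequency} $\Omega\in\R^{n-1}$ if the restriction of $B$ to it is smoothly conjugate to the translation by $\Omega$ on $\R^{n-1}/\Z^{n-1}$. A torus in a chart of action-angle coordinates is \emph{non-degenerate} if the derivative of $\Omega$ with respect to the actions is invertible there. The vector $\Omega$ is \emph{$\tau$-Diophantine} if, for some $c>0$,
\[
|\langle m,\Omega\rangle+m_0|\ge c|m|^{-\tau}\qquad\text{for all }m\in\Z^{n-1}\setminus\{0\},\ m_0\in\Z .
\]
For $\tau>n-1$ these vectors form a set of full measure.

\section{Liouville billiard tables}\label{sec:LBT}

\subsection{Definition}

Fix $\nu_0>\nu_1>\dots>\nu_n$ and put $I_i=(\nu_i,\nu_{i-1})$. For positive $\om_1,\dots,\om_{n-1},N$ consider the cylinder
\[
C=(\R/\om_1\Z)\times\dots\times(\R/\om_{n-1}\Z)\times[-N,N]
\]
with coordinates $\te_1,\dots,\te_n$. Let $\varphi_i=\varphi_i(\te_i)$ be smooth functions with the following properties.
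\begin{itemize}
\item[$(L_1)$] For $i<n$ we have $\varphi_i(-\te_i)=\varphi_i(\te_i)=\varphi_i(\om_i/2-\te_i)$, $\varphi_i(0)=\nu_i$, $\varphi_i(\om_i/4)=\nu_{i-1}$, and $\varphi_i'>0$ on $(0,\om_i/4)$.
\item[$(L_2)$] The function $\varphi_n$ is even, $\varphi_n(0)=\nu_{n-1}$, $\varphi_n(N)=\nu_n$, and $\varphi_n'<0$ on $(0,N]$.
\end{itemize}
Put $\Pi_i=\prod_{j\ne i}|\varphi_i-\varphi_j|$. Let $\mathcal A$ be the group generated by the commuting involutions
\begin{align*}
\sigma_i&:(\te_i,\te_{i+1})\mapsto(-\te_i,\ \om_{i+1}/2-\te_{i+1}),\qquad 1\le i\le n-2,\\
\sigma_{n-1}&:(\te_{n-1},\te_n)\mapsto(-\te_{n-1},-\te_n),
\end{align*}
which leave the remaining coordinates unchanged.

\begin{Def}\label{def:LBT}
We call $(X,g)$ an \emph{L.B.T. of classical type} if, for some such data, there is a smooth surjection $\sigma:C\to X$ whose fibres are the orbits of $\mathcal A$, with $\sigma^{-1}(\Ga)=\p C$ and
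\[
\sigma^*g=\Pi_1\,d\te_1^2+\dots+\Pi_n\,d\te_n^2 .
\]
It is \emph{analytic} if the functions $\varphi_i$ are analytic.
\end{Def}

This definition is modelled on the construction in \cite{PT2,PT3}. For $n=3$ it includes all the tables of classical type of \cite{PT3}. The compatibility conditions imposed there on the Taylor series of the $\varphi_i$ serve to make $g$ smooth, and we shall not need them.

Let $S\subset C$ be the set where some $\Pi_i$ vanishes, and put $X_r=X\setminus\sigma(S)$. The map $\sigma:C\setminus S\to X_r$ is a local isometry. Each $\varphi_i$ descends to a continuous function $x_i:X\to\bar I_i$.

The maps $\te_i\mapsto-\te_i$ $(i\le n)$ and $\te_i\mapsto\om_i/2-\te_i$ $(i<n)$ generate an Abelian group containing $\mathcal A$. Its quotient by $\mathcal A$ is the group $G\cong(\Z/2\Z)^n$. It acts on $X$ by homeomorphisms which are isometries of $X_r$, and its orbits are the level sets of $(x_1,\dots,x_n)$. Hence, for $K\in C(\Ga)$,
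\[
K^\#=K_*(x_1,\dots,x_{n-1})\qquad\text{with}\quad K_*\in C(\bar I_1\times\dots\times\bar I_{n-1}).
\]

Let $\rho_i$ be the absolute value of the derivative of the inverse of $\varphi_i|_{[0,\om_i/4]}$, or of $\varphi_n|_{[0,N]}$ if $i=n$. Then $\rho_i$ is smooth, positive and integrable on $I_i$. By $(L_2)$, $\rho_n$ is smooth and positive up to the endpoint $\nu_n$.

\subsection{Ellipsoids}

Let $X=\{y\in\R^n:\sum_{j=0}^{n-1}y_j^2/(\nu_j-\nu_n)\le1\}$. Jacobi's elliptic coordinates $x_i\in\bar I_i$ satisfy
\[
y_j^2=\frac{\prod_{i=1}^n(\nu_j-x_i)}{\prod_{l\ne j,\,l<n}(\nu_j-\nu_l)},\qquad
\sum_j dy_j^2=\sum_{i=1}^n\frac{\prod_{l\ne i}|x_i-x_l|}{4\prod_{j<n}|x_i-\nu_j|}\,dx_i^2 .
\]
Take for $\varphi_i$ the non-constant analytic solutions of $(\varphi')^2=4\prod_{j<n}|\varphi-\nu_j|$ normalized by $(L_1)$ and $(L_2)$. The expressions for $y_j^2$ then have smooth square roots on $C$, and these define $\sigma$. So Definition \ref{def:LBT} applies to every ellipsoid with distinct semi-axes. Adding $\chi(x_1)\Pi_1\,dx_1^2$ to the metric, with $0\le\chi\in C_0^\infty(I_1)$, gives non-analytic examples in every dimension.

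\subsection{Parameterization of the invariant tori}\label{sec:tori}

Put $\epsilon_i=(-1)^{i-1}$, so that $\epsilon_i\Pi_i=\prod_{j\ne i}(\varphi_i-\varphi_j)$. By Lagrange interpolation, on $C\setminus S$,
\begin{equation}\label{lagrange}
\sum_{i=1}^n\frac{\epsilon_iQ(\varphi_i)}{\Pi_i}=\text{the coefficient of $z^{n-1}$ in $Q(z)$},\qquad\deg Q\le n-1 .
\end{equation}
Let $p_i$ be the momenta and $H=\sum p_i^2/\Pi_i$. By \eqref{lagrange}, each unit covector over $X_r$ determines a unique monic polynomial $P$ of degree $n-1$ such that
\begin{equation}\label{sep}
F_i:=p_i^2-\epsilon_iP(\varphi_i(\te_i))=0,\qquad1\le i\le n .
\end{equation}
The lower coefficients $h_0,\dots,h_{n-2}$ of $P$ are St\"ackel's commuting integrals (see \cite{Pe}). For a fixed $P$, \eqref{lagrange} gives $H-1=\sum F_i/\Pi_i$. Hence, on the set \eqref{sep}, the geodesic vector field equals
\begin{equation}\label{field}
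\sum_{i=1}^n\Pi_i^{-1}Z_i,\qquad Z_i=p_i\,\p_{\te_i}+\tfrac12\epsilon_i(P\circ\varphi_i)'\,\p_{p_i},
\end{equation}
and $Z_i$ is tangent to the plane curve $F_i=0$. The reflection $p_n\mapsto-p_n$ also preserves $P$.

Fix $k\in\{1,\dots,n\}$. We consider the polynomials with no root in $I_k$ and one root in each of the other intervals:
\[
P_\ka(z)=\prod_{i\ne k}(z-\ka_i),\qquad\ka=(\ka_i)_{i\ne k}\in\cP_k:=\prod_{i\ne k}I_i .
\]
Let $L_\ka$ be the set of $\xi\in B^*\Ga$, based in $X_r$, for which the polynomial of $\xi^+$ is $P_\ka$. We define $\cU_k=\bigcup_{\ka\in\cP_k}L_\ka$.

Counting the roots to the right of a point $x\in\bar I_i$ shows that $\epsilon_iP_\ka(x)\ge0$ exactly on the interval
\begin{equation}\label{Y}
Y_i(\ka)=\begin{cases}[\ka_i,\nu_{i-1}],&i<k,\\ [\nu_k,\nu_{k-1}],&i=k,\\ [\nu_i,\ka_i],&i>k.\end{cases}
\end{equation}
These $n$ compact intervals are pairwise disjoint. In particular, the motion stays away from the branch set.

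The open set $\{\varphi_i>\nu_i\ (i<k),\ \varphi_i<\nu_{i-1}\ (i>k)\}\subset C\setminus S$ has $2^{n-1}$ components, corresponding to two choices of an interval of $\te_i$ for each $i\ne k$. The involution $\sigma_i$ changes only the $i$-th choice if $i<k$, and only the $(i+1)$-st if $i\ge k$. So $\mathcal A$ permutes the components simply transitively, and $\sigma$ embeds each of them isometrically. We work in the component
\[
0<\te_i<\tfrac{\om_i}2\ \ (i<k),\qquad|\te_i|<\tfrac{\om_i}4\ \ (k<i<n),\qquad\te_n>0\ \ (\text{if }k<n).
\]
There the curves $F_i=0$ are smooth and $Z_i\ne0$ on them, because $\ka_i$ is a simple root of $P_\ka$ and a regular value of $\varphi_i$. They are as follows.
\begin{itemize}
\item For $i\ne k,n$ the curve is an oval $\cC_i$, which $\varphi_i$ maps four times onto $Y_i$.
\item For $i=k<n$ it consists of two circles, $p_k>0$ and $p_k<0$, each mapped four times onto $Y_k$. We write $\cC_k$ for either of them.
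\item For $i=n>k$ it is an arc $\cC_n$ with both ends on $\te_n=N$, mapped twice onto $Y_n$.
\end{itemize}
Thus $L_\ka$ consists of two copies of the torus $\cC_1\times\dots\times\cC_{n-1}$. They are distinguished by the sign of $p_k$ if $k<n$, and by $\te_n=\pm N$ if $k=n$. For $k<n$ they are exchanged by $\xi\mapsto-\xi$, so they give the same average of $K\mu$ for every $K$. The projection of $L_\ka$ to $\Ga$ is
\[
\Ga_\ka=\{x_i\in Y_i(\ka)\ \text{for all }i<n\}.
\]
For $k<n$ we write $\ka=(\ka',\ka_n)$, and $\Ga_\ka$ depends only on $\ka'$.

On $L_\ka$ we have
\begin{equation}\label{angle}
\sin^2\vartheta=\frac{p_n^2}{\Pi_n}=\frac{|P_\ka(\nu_n)|}{\prod_{i<n}(x_i-\nu_n)} .
\end{equation}
In particular, if $k<n$, then $\sin^2\vartheta\le{\rm const}\cdot(\ka_n-\nu_n)$ uniformly in $\cU_k$.

Orient $\cC_i$ by $Z_i$, and let $\alpha_i=d\te_i/p_i$ be the smooth $1$-form on $\cC_i$ with $\alpha_i(Z_i)=1$. By \eqref{sep}, $2p_i\,dp_i\equiv\epsilon_i\sum_m\varphi_i^m\,dh_m$ modulo $d\te_i$. Therefore the Leray measure is a constant multiple of
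\begin{equation}\label{leray}
V\,|\alpha_1\wedge\dots\wedge\alpha_{n-1}|,\qquad V=\prod_{i<j<n}(x_i-x_j).
\end{equation}
Write $\cR_{K,\mu}(\ka)$ for $\cR_{K,\mu}(L_\ka)$. This function is continuous, since the tori and their Leray measures depend smoothly on $\ka$. The set $L_\ka$, the measure \eqref{leray} and the weight $\mu$ are $G$-invariant, so $\cR_{K,\mu}(\ka)=\cR_{K^\#,\mu}(\ka)$. Passing to the variables $x_i$ and using \eqref{angle}, we obtain
\begin{equation}\label{radon}
\cR_{K,\mu}(\ka)=c(\ka)\int_{Y_1(\ka)\times\dots\times Y_{n-1}(\ka)}\frac{f(x)\,dx}{\prod_{i<n}\sqrt{|P_\ka(x_i)|}},\qquad c(\ka)>0,
\end{equation}
where
\begin{equation}\label{f}
f(x)=K_*(x)\,V(x)\prod_{i<n}(x_i-\nu_n)^{-s/2}\rho_i(x_i).
\end{equation}
The function $f$ does not depend on $\ka$. It is integrable, since $|f|\le{\rm const}\cdot\prod\rho_i(x_i)$.

\section{$\cR$-rigidity}\label{sec:rigidity}

\begin{Theorem}\label{Th:support}
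Let $K\in C(\Ga)$, $1\le k\le n$ and $a\in\cP_k$. Suppose that $\cR_{K,\mu}(\ka)=0$ for all $\ka\in\cP_k$ with $\Ga_\ka\subset\Ga_a$. Then $K^\#=0$ on $\Ga_a$.

If $k<n$, it is enough to assume, for each $\ka'$ with $\Ga_\ka\subset\Ga_a$, that $\cR_{K,\mu}(\ka',\cdot)$ vanishes on some non-empty open subinterval of $I_n$. The subinterval may depend on $\ka'$.
\end{Theorem}

For the ellipsoid and $k<n$, the sets $\Ga_a$ form a basis of neighbourhoods of the principal ellipse in the $(y_{k-1},y_k)$-plane. So $K^\#$ is determined near that ellipse by the tori near it.

We need a uniqueness lemma for Abel equations. For $u\in[0,\infty)^m$ put $[0,u]=\prod_i[0,u_i]$.

\begin{Lemma}\label{Lem:abel}
Let $Q=[0,b]\subset\R^m$ with all $b_i>0$. Let $f\in L^1(Q)$ and $E\in C^\infty(Q\times Q)$, with $E(y,y)\ne0$ on $Q$. If
\[
\int_{[0,u]}\frac{E(u,y)f(y)\,dy}{\prod_i\sqrt{u_i-y_i}}=0\qquad\text{for almost all }u\in Q,
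\]
then $f=0$ almost everywhere.
\end{Lemma}

\begin{proof}
Fix $t$ in the interior of $Q$, multiply by $\prod(t_i-u_i)^{-1/2}$, and integrate over $u\in[0,t]$. The double integral converges absolutely. By Fubini's theorem and the substitution $u_i=y_i+v_i(t_i-y_i)$,
\[
\int_{[0,t]}\tilde E(t,y)f(y)\,dy=0,\qquad
\tilde E(t,y)=\int_{[0,1]^m}\frac{E\big((y_i+v_i(t_i-y_i))_i,\,y\big)}{\prod_i\sqrt{v_i(1-v_i)}}\,dv .
\]
Here $\tilde E\in C^\infty(Q\times Q)$ and $\tilde E(t,t)=\pi^mE(t,t)\ne0$. By continuity the identity holds for all $t\in Q$.

Let $\Phi(t)=\int_{[0,t]}f$, a continuous function. For $T\subset\{1,\dots,m\}$ let $y^T$ be the point with coordinates $y_i$ for $i\in T$ and $t_i$ for $i\notin T$. Integration by parts in each variable gives
\[
0=\tilde E(t,t)\Phi(t)+\sum_{T\ne\emptyset}(-1)^{|T|}\int_{\prod_{i\in T}[0,t_i]}\Big(\prod_{i\in T}\p_{y_i}\Big)\tilde E(t,y^T)\,\Phi(y^T)\prod_{i\in T}dy_i .
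\]
(The formula for the integral is clear for smooth $f$ and extends to $L^1$ by density.) For $\gamma\ge1$ put $\|\Phi\|_\gamma=\max_Qe^{-\gamma(t_1+\dots+t_m)}|\Phi(t)|$. The last identity yields $\|\Phi\|_\gamma\le c\gamma^{-1}\|\Phi\|_\gamma$, with $c$ independent of $\gamma$. Hence $\Phi=0$, and so $f=0$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:support}]
We may assume that $K$ is real. Let $Q=Y_1(a)\times\dots\times Y_{n-1}(a)$. For $u$ in the interior of $Q$ put
\[
Q_u=\prod_{i\le k,\ i<n}[u_i,\nu_{i-1}]\times\prod_{k<i<n}[\nu_i,u_i]\ \subset Q .
\]
We claim that for all such $u$
\begin{equation}\label{abel}
\int_{Q_u}f(x)\prod_{i,j<n}|x_i-u_j|^{-1/2}\,dx=0 .
\end{equation}
If $k=n$, this is the hypothesis, by \eqref{radon} with $\ka=u$.

Let $k<n$. Define $\ka'$ by $\ka_i=u_i$ for $i\ne k,n$, and put $Y=\prod_{i<n}Y_i(\ka)\subset Q$. Using the principal branch of the square root, set
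\[
M(z)=\int_Yf(x)\prod_{i<n}\Big((x_i-z)^{-1/2}\prod_{j<n,\ j\ne k}|x_i-u_j|^{-1/2}\Big)\,dx .
\]
This function is holomorphic in $\C\setminus[\nu_{n-1},\infty)$. By \eqref{radon}, $M(\ka_n)$ is a positive multiple of $\cR_{K,\mu}(\ka',\ka_n)$ for $\ka_n\in I_n$. So $M$ vanishes on an interval, and therefore $M\equiv0$.

Let $z$ tend to $u_k\in I_k$ vertically from above. Then $(x_i-z)^{-1/2}$ tends to $|x_i-u_k|^{-1/2}$ if $x_i>u_k$, and to $\sqrt{-1}\,|x_i-u_k|^{-1/2}$ if $x_i<u_k$. We have $|x_i-z|\ge|x_i-u_k|$, and the intervals $Y_i(a)$ are disjoint. Thus the integrand is dominated by a constant times $\prod_i\rho_i(x_i)|x_i-u_i|^{-1/2}$. This is integrable because $\rho_i$ is bounded near $u_i\in I_i$. On $Y$ we have $x_i>u_k$ for $i<k$ and $x_i<u_k$ for $i>k$. In the limit we obtain
\[
0=(\sqrt{-1})^{\,n-1-k}\big(M_++\sqrt{-1}\,M_-\big),
\]
where $M_\pm$ is the integral of $f\prod_{i,j<n}|x_i-u_j|^{-1/2}$ over $Y\cap\{\pm(x_k-u_k)>0\}$. Both $M_+$ and $M_-$ are real, so $M_+=0$. This is \eqref{abel}.

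Since the $Y_i(a)$ are disjoint compact intervals, the function
\[
E(u,x)=\prod_{i\ne j}|x_i-u_j|^{-1/2}
\]
is smooth and positive on $Q\times Q$. Introduce the coordinates $\nu_{i-1}-x_i$ for $i\le k$ and $x_i-\nu_i$ for $i>k$, and likewise for $u$. Then \eqref{abel} becomes the equation of Lemma \ref{Lem:abel}. Hence $f=0$ almost everywhere in $Q$. By \eqref{f} and continuity, $K_*=0$ on $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:B}]
If $K^\#\equiv0$, the transform vanishes by \eqref{radon}. The converse follows from Theorem \ref{Th:support}, because the union of the sets $\Ga_a$, $a\in\cP_k$, is dense in $\Ga$. If $k<n$, then by \eqref{angle} we have $L_\ka\subset\{\vartheta<\delta\}$ whenever $\ka_n-\nu_n$ is small enough. So the last assertion follows from the second part of Theorem \ref{Th:support}.
\end{proof}

Not every chart determines $K^\#$.

\begin{Prop}\label{Prop:C}
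Let $n=3$. There is an infinite-dimensional space of $G$-invariant functions $K\in C(\Ga)$ whose Radon transform vanishes on all tori for which both roots of $P$ lie in $I_2$ and are distinct.
\end{Prop}

\begin{proof}
Let $P(z)=(z-r)(z-r')$ with $r<r'$ in $I_2$. The computation leading to \eqref{radon} shows that the transform is a multiple of
\begin{equation}\label{MC}
\int_{I_1}\int_r^{r'}\frac{f(x_1,x_2)\,dx_2\,dx_1}{\sqrt{P(x_1)}\sqrt{-P(x_2)}} ;
\end{equation}
this is case (C) in \cite[Sect.~4]{PT3}. For $\chi\in C_0^\infty(I_1)$ and $x\in\bar I_2$ put $\hat\chi(x)=\int\chi(y)(y-x)^{-1}dy$. The elementary identity
\[
\int_r^{r'}\frac{dx}{(y-x)\sqrt{-P(x)}}=\frac{\pi}{\sqrt{P(y)}},\qquad y>r',
\]
gives $\int_r^{r'}\hat\chi/\sqrt{-P}=\pi\int_{I_1}\chi/\sqrt P$. Hence \eqref{MC} vanishes for
\[
f=\chi_1(x_1)\hat\chi_2(x_2)-\chi_2(x_1)\hat\chi_1(x_2).
\]
The functions $1/\rho_i$ extend continuously to $\bar I_i$, and $V>0$ on the support of $f$. So \eqref{f} defines a continuous $K_*$. Fix a non-zero $\chi_1\ge0$. Then $\hat\chi_1>0$, and the linear map $\chi_2\mapsto f$ vanishes only on the multiples of $\chi_1$.
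\end{proof}

\section{Non-degeneracy of the frequency map}\label{sec:freq}

Fix $k<n$, and write $\p_j=\p/\p\ka_j$ for $j\ne k$. Consider the actions
\begin{equation}\label{J}
J_i(\ka)=\int_{\cC_i}p_i\,d\te_i=c_i\int_{Y_i(\ka)}\sqrt{|P_\ka(x)|}\,\rho_i(x)\,dx,\qquad1\le i\le n,
\end{equation}
where $c_i=4$ for $i<n$ and $c_n=2$. To study their regularity, cut $Y_i$, $i\ne k$, at a fixed point $x^0$ near $\ka_i$, and substitute $x=x^0+v(\ka_i-x^0)$ in the piece ending at $\ka_i$. This shows that $J=(J_1,\dots,J_n)$ is smooth on $\cP_k$, and analytic if the table is analytic. First derivatives can be taken under the integral sign in \eqref{J}, because the integrand vanishes at the moving endpoint. For $i<n$ the function $J_i$ is smooth in the larger domain where $\ka_n\in(-\infty,\nu_{n-1})$.

By Proposition \ref{Prop:app} of the Appendix, both tori of $L_\ka$ are invariant under $B$. Their frequency $\Omega(\ka)$ is determined by
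\begin{equation}\label{normal}
\langle\eta,\p_jJ\rangle=0\quad(j\ne k),\qquad\eta:=(\Omega_1,\dots,\Omega_{n-1},1),
\end{equation}
and the matrix $\mathbf A=(\p_jJ_i)_{j\ne k,\ i<n}$ is invertible. As $J_1,\dots,J_{n-1}$ are the action variables of $B$, the non-degenerate tori are those with $\ka$ in
\[
\cP_k^*=\{\ka\in\cP_k:\det(\p\Omega/\p\ka)\ne0\}.
\]
Let $\mathcal N_k\supset\cP_k^*$ be the open set where the matrix $\p\Omega/\p\ka$ is not zero.

\begin{Theorem}\label{Th:freq}
For every L.B.T. of classical type of dimension $n\ge3$ and every $k<n$:
\begin{itemize}
\item[(a)] $\cP_k^*$ is dense in $\mathcal N_k$;
\item[(b)] $(\ka',\ka_n)\in\mathcal N_k$ for all sufficiently small $\ka_n-\nu_n>0$, locally uniformly in $\ka'$;
\item[(c)] if the table is analytic, then $\cP_k^*$ is dense in $\cP_k$.
\end{itemize}
\end{Theorem}

The proof rests on two lemmas.

\begin{Lemma}\label{Lem:diag}
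For $j\ne l$ we have $\langle\p_l\eta,\p_jJ\rangle=0$. Consequently,
\[
\mathbf A\,\frac{\p\Omega}{\p\ka}={\rm diag}\,(b_j)_{j\ne k},\qquad b_j:=-\langle\eta,\p_j^2J\rangle .
\]
\end{Lemma}

\begin{proof}
The function $W=\sqrt{|P_\ka(x)|}$ satisfies
\[
\p_jW=-\frac{W}{2(x-\ka_j)},\qquad\p_l\p_jW=\frac{W}{4(x-\ka_j)(x-\ka_l)}\quad(j\ne l).
\]
Hence $2(\ka_j-\ka_l)\,\p_l\p_jW=\p_lW-\p_jW$. Given $i$, one of the two indices, say $l$, differs from $i$. Then $Y_i$ neither depends on $\ka_l$ nor contains it, so $\p_jJ_i$ can be differentiated in $\ka_l$ under the integral sign. This gives the Euler--Poisson--Darboux equations
\[
2(\ka_j-\ka_l)\,\p_l\p_jJ=\p_lJ-\p_jJ .
\]
By \eqref{normal} it follows that $\langle\eta,\p_l\p_jJ\rangle=0$ for $j\ne l$. Differentiating \eqref{normal} gives $\langle\p_l\eta,\p_jJ\rangle=-\langle\eta,\p_l\p_jJ\rangle$ for all $j,l$. The left side is the $(j,l)$ entry of $\mathbf A\,\p\Omega/\p\ka$.
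\end{proof}

\begin{Lemma}\label{Lem:indep}
Let $w\in L^1(\R)$ have compact support and vanish on an open interval $T=(t_-,t_+)\ne\emptyset$. If $\int w(x)|x-u|^{-1/2}dx=0$ for all $u\in T$, then $w=0$ almost everywhere.
\end{Lemma}

\begin{proof}
The function
\[
F(z)=\int_{x\le t_-}w(x)(z-x)^{-1/2}dx+\int_{x\ge t_+}w(x)(x-z)^{-1/2}dx
\]
is holomorphic in $(\C\setminus\R)\cup T$ and vanishes on $T$. So it vanishes identically. In the upper half-plane $F(z)=\int\tilde w(x)(z-x)^{-1/2}dx$, where $\tilde w=w$ to the left of $T$ and $\tilde w=\sqrt{-1}\,w$ to the right. For large $|z|$ we have
\[
(z-x)^{-1/2}=z^{-1/2}\sum_{m\ge0}\binom{-1/2}{m}\Big(-\frac xz\Big)^m ,
\]
and none of the coefficients is zero. Hence all moments of $\tilde w$ vanish, and $\tilde w=0$ by the Weierstrass theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:freq}]
(a) Suppose that $\det(\p\Omega/\p\ka)=0$ on a non-empty open subset of $\mathcal N_k$. By Lemma \ref{Lem:diag}, this subset is covered by the finitely many closed sets $\{b_j=0\}$. So some $b_j$ vanishes on an open box $O\subset\mathcal N_k$. Since $\mathbf A$ is invertible, the same lemma gives $\p_j\eta=0$ on $O$.

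Choose $\ka^0\in O$ and $l$ with $\p_l\eta(\ka^0)\ne0$. Necessarily $l\ne j$. Consider the segment in $O$ through $\ka^0$ along which only $\ka_j$ varies. On this segment $\eta$ and $\p_l\eta$ are constant, because $\p_j\eta=0$ on $O$. They are linearly independent, since their last components are $1$ and $0$ and $\p_l\eta\neq0$. Both are orthogonal to $\p_jJ$, by \eqref{normal} and Lemma \ref{Lem:diag}. Some non-zero linear combination $\zeta\in\R^n$ of the two has $\zeta_j=0$. Thus
\[
\sum_{i\ne j}\zeta_i\,\p_jJ_i=0
\]
along the segment. For $i\ne j$ the interval $Y_i$ is independent of $\ka_j$ and disjoint from $I_j$, and
\[
\p_jJ_i=\pm\int_{Y_i}\frac{w_i(x)\,dx}{\sqrt{|x-\ka_j|}},\qquad w_i(x)=\frac{c_i}2\,\rho_i(x)\prod_{m\ne j,k}|x-\ka_m^0|^{1/2},
\]
with a sign that is constant along the segment. Lemma \ref{Lem:indep} gives $\sum_{i\ne j}\pm\zeta_iw_i\mathbf 1_{Y_i}=0$ almost everywhere. The $Y_i$ are disjoint and $w_i>0$ in their interiors. Hence $\zeta=0$, a contradiction.

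(b) Put $\varepsilon=\ka_n-\nu_n$. The substitution $x=\nu_n+\varepsilon v$ in \eqref{J} gives $J_n=\varepsilon^{3/2}\Psi(\ka',\varepsilon)$, where
\[
\Psi(\ka',\varepsilon)=2\int_0^1\sqrt{1-v}\;\rho_n(\nu_n+\varepsilon v)\prod_{m\ne k,n}(\ka_m-\nu_n-\varepsilon v)^{1/2}\,dv .
\]
This function is smooth and positive up to $\varepsilon=0$. The other $J_i$ are smooth across $\varepsilon=0$, and $\mathbf A$ remains invertible there by Proposition \ref{Prop:app}. Since $\p_jJ_n=O(\varepsilon^{1/2})$ for all $j$, \eqref{normal} gives $\Omega=O(\varepsilon^{1/2})$. Therefore
\[
b_n=-\p_n^2J_n-\sum_{i<n}\Omega_i\,\p_n^2J_i=-\tfrac34\Psi(\ka',0)\,\varepsilon^{-1/2}+O(\varepsilon^{1/2}),
\]
locally uniformly in $\ka'$. For small $\varepsilon$ we get $b_n\ne0$, and so $\p_n\Omega\ne0$.

(c) The Jacobian of $\Omega$ is analytic on the connected set $\cP_k$. By (a) and (b) it is not identically zero.
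\end{proof}

\begin{Coro}\label{Cor}
Let $k<n$, $K\in C(\Ga)$ and $\varepsilon>0$, and let $\Xi\subset\R^{n-1}$ be dense. Suppose that $\cR_{K,\mu}(\ka)=0$ for all $\ka\in\cP_k^*$ with $\Omega(\ka)\in\Xi$ and $\ka_n<\nu_n+\varepsilon$. Then $K^\#\equiv0$.
\end{Coro}

\begin{proof}
On $\cP_k^*$ the map $\Omega$ is a local diffeomorphism. By Theorem \ref{Th:freq}(a), the given points $\ka$ are therefore dense in $\mathcal N_k\cap\{\ka_n<\nu_n+\varepsilon\}$. By continuity $\cR_{K,\mu}$ vanishes on this set. By Theorem \ref{Th:freq}(b), the set contains an interval of values of $\ka_n$ for every $\ka'$. Now apply Theorem \ref{Th:support} for every $a\in\cP_k$.
\end{proof}

\section{Proof of Theorems \ref{Th:A}, \ref{Th:Robin} and \ref{Th:domain}}\label{sec:proofs}

We work in one chart $\cU_k$ with $k<n$.

\begin{proof}[Proof of Theorem \ref{Th:A}]
By \eqref{angle} there is $\varepsilon>0$ such that $\vartheta<\delta$ on $L_\ka$ whenever $\ka_n<\nu_n+\varepsilon$. If in addition $\Omega(\ka)\in\mathbb Q^{n-1}$, then $B^q={\rm id}$ on $L_\ka$ for some $q\ge1$. Since the Leray measure is invariant,
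\[
\int_{L_\ka}K\mu\,d\lambda=\int_{L_\ka}\frac1q\sum_{j=0}^{q-1}(K\mu)\circ B^j\,d\lambda=0 .
\]
Corollary \ref{Cor} with $\Xi=\mathbb Q^{n-1}$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Robin}]
(i) We use the following case of \cite[Theorem 1.1]{PT4}.
\begin{quote}
Let $\Lambda\subset B^*\Ga$ be an invariant torus of $B$ with a $\tau$-Diophantine frequency, $\tau>n-1$. Let $t\mapsto K_t\in C^\ell(\Ga,\R)$ be continuous and weakly isospectral with exponent $d$, where $\ell>([2d]+1)(\tau+2)+2n+(n-1)/2$. Then the integral of $K_t/\sin\vartheta$ with respect to the invariant probability measure on $\Lambda$ does not depend on $t$.
\end{quote}
Our assumption on $\ell$ allows us to choose such a $\tau>n-1$. Let $\Xi$ be the set of $\tau$-Diophantine vectors, and take $s=-1$. By Proposition \ref{Prop:app}, on a torus with frequency in $\Xi$ the invariant probability measure is the normalized Leray measure. So $\cR_{K_t-K_0,\mu}(\ka)=0$ whenever $\Omega(\ka)\in\Xi$. Corollary \ref{Cor} gives $K_t^\#\equiv K_0^\#$.

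(ii) Part (i) applies with any $d>n/2$. Hence $u=K_t-K_0$ satisfies $u^\#\equiv0$. Branson and Gilkey \cite{BG} computed the coefficient of $r^{(3-n)/2}$ in the expansion of ${\rm Tr}\,e^{-r\Delta_t}$ as $r\to0$. It equals
\[
\frac{(4\pi)^{(1-n)/2}}{384}\int_\Ga\big(192K_t^2-96K_t\mathcal H+c_g\big)\,d{\rm vol}_\Ga ,
\]
where $\mathcal H$ is the trace of the second fundamental form, with their sign convention, and the function $c_g$ depends only on the metric. Isospectrality therefore gives
\[
\int_\Ga\big(2u^2+4K_0u-\mathcal Hu\big)\,d{\rm vol}_\Ga=0 .
\]
The group $G$ acts by isometries on $X_r$, and $\Ga\cap X_r$ has full measure in $\Ga$. So $\mathcal H$ and the volume of $\Ga$ are $G$-invariant. As $u^\#\equiv0$, the function $u$ is orthogonal to $K_0$ and to $\mathcal H$. Thus $\int_\Ga u^2=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:domain}]
We apply the following part of the main results of \cite{PT5} to the metrics $g_t=\psi_t^*g$.
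\begin{quote}
Let $(X,g_t)$ be a $C^1$ family of billiard tables with connected boundary, isospectral for Dirichlet or for Neumann conditions. Let $\Lambda_0$ be an invariant torus of the billiard ball map $B_0$ with a Diophantine frequency $\Omega$ and a non-degenerate Birkhoff normal form. Then, for small $t\ge0$, $\Lambda_0$ extends to a $C^1$ family of invariant tori $\Lambda_t$ of $B_t$ with frequency $\Omega$. The average over $\Lambda_t$ of the length of the geodesic segment from $\xi$ to $B_t\xi$ does not depend on $t$.
\end{quote}
Take $\ka\in\cP_k^*$ with $\Omega=\Omega(\ka)$ Diophantine, and let $\Lambda_0$ be either torus of $L_\ka$. The normal form is given by the action-angle coordinates, so it is non-degenerate.

Parameterize $\Lambda_t$ by $\phi\in\R^{n-1}/\Z^{n-1}$, in a $C^1$ way in $t$, so that $B_t$ becomes $\phi\mapsto\phi+\Omega$. Let $q_t(\phi)\in\psi_t(\Ga)$ be the base point, and let $l_t(\phi)$ be the length of the segment from $q_t(\phi)$ to $q_t(\phi+\Omega)$. By the first variation formula,
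\[
\dot l_0(\phi)=\langle\xi^-(\phi+\Omega),\dot q_0(\phi+\Omega)\rangle-\langle\xi^+(\phi),\dot q_0(\phi)\rangle .
\]
We have $\xi^+-\xi^-=2\sin\vartheta\;g(n_g,\cdot)$ and $g(n_g,\dot q_0)=K(q_0)$. Integrating over $\phi$ gives
\[
0=\int\dot l_0\,d\phi=-2\int K\sin\vartheta\,d\phi .
\]
So $\cR_{K,\mu}(\ka)=0$ with $s=1$, and Corollary \ref{Cor} applies.
\end{proof}

\section{Appendix: The frequencies of the billiard ball map}

For $n=3$ the relation \eqref{normal} is obtained in \cite{PT3} by symplectic gluing. We derive it for all $n$ from Jacobi's classical linearization by the Abel map.

\begin{Prop}\label{Prop:app}
Let $k<n$ and $\ka\in\cP_k$, and let $\Lambda$ be one of the two tori of $L_\ka$. The matrix $\mathbf A$ is invertible, and it remains so at $\ka_n=\nu_n$. The map $B$ preserves $\Lambda$. There is a diffeomorphism $\Lambda\to\R^{n-1}/\Z^{n-1}$ that takes the normalized Leray measure to the Haar measure and takes $B$ to the translation by the vector $\Omega$ defined by \eqref{normal}.
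\end{Prop}

\begin{proof}
Since the $\ka_j$ are distinct, the polynomials $Q_j=\frac12\p_jP_\ka$, $j\ne k$, form a basis of the polynomials of degree at most $n-2$. Differentiating \eqref{J} gives
\begin{equation}\label{periods}
\p_jJ_i=\int_{\cC_i}\epsilon_iQ_j(\varphi_i)\,\alpha_i,\qquad1\le i\le n .
\end{equation}
On $\Lambda=\cC_1\times\dots\times\cC_{n-1}$ consider the closed $1$-forms
\[
\beta_j=\sum_{i<n}\epsilon_iQ_j(\varphi_i)\,\alpha_i,\qquad j\ne k .
\]
By the Vandermonde formula, their exterior product is a non-zero constant times $V\,\alpha_1\wedge\dots\wedge\alpha_{n-1}$, which vanishes nowhere. By \eqref{periods}, $\mathbf A$ is their period matrix. Hence $\det\mathbf A=\pm\int_\Lambda\bigwedge_j\beta_j\ne0$. This argument involves only the curves $\cC_i$ with $i<n$, and it is also valid for $\ka_n=\nu_n$.

Let $\beta$ be the column with entries $\beta_j$. The map
\[
\phi:\Lambda\to\R^{n-1}/\Z^{n-1},\qquad\phi(\xi)=\mathbf A^{-1}\int_{\xi_0}^\xi\beta ,
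\]
is well defined and is a local diffeomorphism, hence a covering. It induces an isomorphism of fundamental groups, so it is a diffeomorphism. The pull-back of the Haar measure is proportional to \eqref{leray}.

Follow the geodesic issuing from $\xi\in\Lambda$. By \eqref{field}, each pair $(\te_i,p_i)$ moves along $\cC_i$ with velocity $Z_i/\Pi_i$, and the factors $\Pi_i$ stay bounded and bounded away from zero. The geodesic returns to $\Ga$ when $(\te_n,p_n)$ has run once through the arc $\cC_n$. The return is transversal, since $P_\ka(\nu_n)\ne0$. The first $n-1$ pairs trace a path in $\Lambda$ from $\xi$ to $B\xi$; in particular $B\xi\in\Lambda$. By \eqref{lagrange}, the form $\beta_j+\epsilon_nQ_j(\varphi_n)\alpha_n$ vanishes on the vector field \eqref{field}. So, by \eqref{periods}, the integral of $\beta_j$ along this path equals $-\p_jJ_n$. Therefore
\[
\phi(B\xi)=\phi(\xi)+\Omega,\qquad\Omega=-\mathbf A^{-1}(\p_jJ_n)_{j\ne k},
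\]
which is \eqref{normal}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} T. Branson and P. Gilkey: \emph{The asymptotics of the Laplacian on a manifold with boundary}, Comm. Partial Differential Equations {\bf 15} (1990), 245--272.

\bibitem{CR} P. Casas and R. Ram\'irez-Ros: \emph{The frequency map for billiards inside ellipsoids}, SIAM J. Appl. Dyn. Syst. {\bf 10} (2011), 278--324.

\bibitem{DR} V. Dragovi\'c and M. Radnovi\'c: \emph{Periodic ellipsoidal billiard trajectories and extremal polynomials}, Comm. Math. Phys. {\bf 372} (2019), 183--211.

\bibitem{GV} R. Gorenflo and S. Vessella: \emph{Abel Integral Equations}, Lecture Notes in Math. 1461, Springer, 1991.

\bibitem{GM} V. Guillemin and R. Melrose: \emph{An inverse spectral result for elliptical regions in $\R^2$}, Adv. Math. {\bf 32} (1979), 128--148.

\bibitem{HZ} H. Hezari and S. Zelditch: \emph{$C^\infty$ spectral rigidity of the ellipse}, Anal. PDE {\bf 5} (2012), 1105--1132.

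\bibitem{Kn} H. Kn\"orrer: \emph{Singular fibres of the momentum mapping for integrable Hamiltonian systems}, J. Reine Angew. Math. {\bf 355} (1985), 67--107.

\bibitem{Pe} A. Perelomov: \emph{Integrable Systems of Classical Mechanics and Lie Algebras}, Birkh\"auser, 1990.

\bibitem{PT1} G. Popov and P. Topalov: \emph{Liouville billiard tables and an inverse spectral result}, Ergodic Theory Dynam. Systems {\bf 23} (2003), 225--248.

\bibitem{PT2} G. Popov and P. Topalov: \emph{Discrete analog of the projective equivalence and integrable billiard tables}, Ergodic Theory Dynam. Systems {\bf 28} (2008), 1657--1684.

\bibitem{PT3} G. Popov and P. Topalov: \emph{On the integral geometry of Liouville billiard tables}, Comm. Math. Phys. {\bf 303} (2011), 721--759; arXiv:0906.0451.

\bibitem{PT4} G. Popov and P. Topalov: \emph{Invariants of isospectral deformations and spectral rigidity}, Comm. Partial Differential Equations {\bf 37} (2012), 369--446; arXiv:0906.0449.

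\bibitem{PT5} G. Popov and P. Topalov: \emph{From KAM tori to isospectral invariants and spectral rigidity of billiard tables}, arXiv:1602.03155.

\bibitem{PoT} J. P\"oschel and E. Trubowitz: \emph{Inverse Spectral Theory}, Academic Press, 1987.

\bibitem{Ti} F.-R. Tian: \emph{The Whitham-type equations and linear overdetermined systems of Euler--Poisson--Darboux type}, Duke Math. J. {\bf 74} (1994), 203--221.

\end{thebibliography}
\end{document}
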